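\documentclass[11pt, a4paper, oneside, reqno]{amsart}

\usepackage{amssymb}
\usepackage[a4paper, total={6.5in, 10in}]{geometry}
\usepackage{hyperref}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Word-length quantum metrics are not preserved by cartesian products}
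\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a finitely generated group whose word-length function yields a compact quantum metric space, although the induced word-length function on its cartesian square does not. The group is given by an explicit graphical small cancellation presentation. We also show that products do preserve the property when one of the factors has subexponential growth, which covers the product of any hyperbolic group with any group of polynomial growth.
\end{abstract}

\maketitle

\section{Introduction}

Rieffel's compact quantum metric spaces bring metric geometry into the setting of operator algebras. The basic datum is a seminorm $L$, playing the role of the Lipschitz constant, on a dense unital $*$-subalgebra of a $C^*$-algebra. The requirement is that
\[
\operatorname{mk}_L(\phi,\psi):=\sup\{|\phi(x)-\psi(x)| \mid L(x)\leq 1\}
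\]
metrises the weak$^*$ topology on the state space. One of the oldest sources of candidates is due to Connes \cite{Con89}: a proper length function $\ell$ on a discrete group $G$ acts on $\ell^2(G)$ as a multiplication operator $D_\ell$, and one puts $L_\ell(x):=\|[D_\ell,x]\|$ for $x\in\bbC[G]$. For word-length functions, the requirement was verified by Rieffel for $\bbZ^d$ \cite{Rie02}, by Ozawa and Rieffel for hyperbolic groups \cite{OR05} (see also \cite{Aus26}), and by Christ and Rieffel for groups of polynomial growth \cite{CR17}. Klisse has shown that it fails for $(\bbZ/2)\wr\bbF_d$ with $d\geq2$ \cite{Kli26}.

A product of two compact metric spaces is again one, but the quantum version of this fact has proved elusive. Kaad obtained a product theorem by passing to a stronger, matricial, notion \cite{Kaa24}. Austad and Kyed \cite{AK26} then showed that one matricial factor suffices, and that the two notions agree for amenable groups but differ for $\bbF_2$. They deduced that if a word length on $G$ yields a compact quantum metric space, then so does its sum with any word length on a group $K$ which is finite, abelian or infinite dihedral. This leaves open the basic question of whether the class of groups with word lengths yielding compact quantum metric spaces is closed under cartesian products.

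This paper has two aims. The main one is to answer that question in the negative.

\begin{theoremletter}[see Theorems \ref{thm:G-is-CQMS} and \ref{thm:square}]\label{thm:A}
There is a finitely generated group $G$ with a word-length function $\ell$ such that
\begin{enumerate}
\item $(\bbC[G],L_\ell)$ is a compact quantum metric space;
\item neither of the word-length functions $\ell(g)+\ell(h)$ and $\max\{\ell(g),\ell(h)\}$ on $G\times G$ yields a compact quantum metric space.
\end{enumerate}
\end{theoremletter}

Thus the matricial hypothesis in \cite{Kaa24,AK26} is not an artefact of the proofs: it cannot be dropped even for word lengths. The second aim is to show that the list of factors in \cite{AK26} can nevertheless be enlarged considerably.

\begin{theoremletter}[see Theorem \ref{thm:subexp}]\label{thm:B}
Let $G$ and $K$ be finitely generated groups with word lengths $\ell_G$ and $\ell_K$ which both yield compact quantum metric spaces. If $K$ has subexponential growth, or is amenable with finite abelianisation, then $\ell_G(g)+\ell_K(k)$ yields a compact quantum metric space on $G\times K$.
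\end{theoremletter}

Here is the idea behind Theorem \ref{thm:A}. For each large power $R$ of $3$, the Cayley graph of $G$ contains a finite set of diameter about $R$, invariant under a subgroup of order $R$, on which every distance function has bounded variance. Averaging over the translates of this set gives an element of $\bbC[G]$ with norm about $1$ and $2$-norm about $R^{-1/2}$. Such elements do no harm in $G$. Indeed, $L_\ell(x)$ dominates the $2$-norm of the pointwise product $\ell\cdot x$, which here is about $R\cdot R^{-1/2}$. In $G\times G$ the symmetry group has order $R^2$, while the diameter is still of order $R$. The same lower bound is then only $R\cdot R^{-1}$, and we show that the commutators do stay bounded. Most of the work goes into proving that $G$ itself is a compact quantum metric space.

The group $G$ is infinitely presented and has torsion. We do not decide whether a finitely presented example exists, whether $G\times G$ fails for every generating set, or whether Theorem \ref{thm:B} holds for all amenable $K$.

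\subsubsection*{Notation}
For $x=\sum_g x_g\lambda_g\in\bbC[G]$, we write $\|x\|$ for the reduced $C^*$-norm, $\tau(x):=x_e$ for the trace and $\|x\|_2:=(\sum_g|x_g|^2)^{1/2}$. The length of a path $\alpha$ is $|\alpha|$. We abbreviate compact quantum metric space to CQMS.

\subsubsection*{Attribution}
Proposition \ref{prop:criterion} is the argument of \cite{OR05}, run with a weaker hypothesis. Lemma \ref{lem:centres} is a quantitative form of a device from the theory of rapid decay \cite{Haa79,RRS98,CR05,Sap15}, which was applied to classical small cancellation groups in \cite{AD12}. Lemma \ref{lem:faces} is a weak form of Strebel's classification of triangles \cite{Str90}. The use of bounded variance to bound a commutator comes from the treatment of $\bbF_2$ in \cite{AK26}, and averaging operators with bounded commutators also drive the example in \cite{Kli26}. The proof of Theorem \ref{thm:B} is the cancellation argument of \cite{AK26}, whose original idea is credited there to Kaad, with a different choice of averages.

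\section{Preliminaries}

\subsection{Length functions and total boundedness}

Let $G$ be a group with a word length $\ell$, and put $d(v,v'):=\ell(v^{-1}v')$. The unitary $\delta_g\mapsto\delta_{g^{-1}}$ commutes with $D_\ell$. After conjugating by it, $x\in\bbC[G]$ becomes the operator with matrix
\[
x(v,v')=x_{v^{-1}v'}.
\]
We always use this picture. Thus $\bbC[G]$ consists of the matrices which are invariant under left translation and vanish when $d(v,v')$ is large. Applying $[D_\ell,x]$ to $\delta_e$ gives
\begin{equation}\label{eq:l2}
\sum_g\ell(g)^2|x_g|^2\leq L_\ell(x)^2.
\end{equation}
By \cite[Proposition 1.3]{OR05}, the pair $(\bbC[G],L_\ell)$ is a CQMS if and only if
\[
E:=\{x\in\bbC[G]\mid L_\ell(x)\leq1,\ \tau(x)=0\}
\]
is totally bounded in norm. We extract one test in each direction.

\begin{lemma}\label{lem:negative}
If there are $x_n\in\bbC[G]$ with $\sup_nL_\ell(x_n)<\infty$, $\|x_n\|\geq1$ and $\|x_n\|_2\to0$, then $(\bbC[G],L_\ell)$ is not a CQMS.
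\end{lemma}

\begin{proof}
We have $\tau(x_n)\to0$, so if $E$ were totally bounded, then a subsequence of $(x_n)$ would converge in $C_r^*(G)$. The limit would have norm at least $1$ and $2$-norm zero, contradicting the faithfulness of $\tau$.
\end{proof}

Denote by $P_m$ the projection onto the functions supported on the sphere of radius $m$ about $e$.

\begin{proposition}\label{prop:criterion}
Suppose that there is a $\theta<1$ such that for every $r\in\bbN$ there is a constant $C_r$ with
\begin{equation}\label{eq:haagerup}
\|P_mxP_{m'}\|\leq C_r\,\rho^\theta\,\|x\|_2
\end{equation}
whenever $|m-m'|\leq r$, $\rho\geq2$ and $x$ is supported in the ball of radius $\rho$. Then $(\bbC[G],L_\ell)$ is a CQMS.
\end{proposition}

\begin{proof}
For $r\geq1$, put $x^{(r)}:=\sum_{|m-m'|\leq r}P_mxP_{m'}$ and $\varphi(t):=\sum_{|k|>r}k^{-1}e^{-ikt}$. Comparing matrix entries shows that
\[
x-x^{(r)}=\frac1{2\pi}\int_0^{2\pi}\varphi(t)\,e^{itD_\ell}[D_\ell,x]e^{-itD_\ell}\,dt.
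\]
For $x\in E$ we therefore have $\|x-x^{(r)}\|\leq\|\varphi\|_{L^2}\leq(2/r)^{1/2}$. Write $x=\sum_{j\geq0}y_j$, where $y_j$ is supported on $\{2^j\leq\ell<2^{j+1}\}$. Then $\|y_j\|_2\leq2^{-j}$ by \eqref{eq:l2}. Since $y_j^{(r)}$ is a sum of $2r+1$ block diagonals, \eqref{eq:haagerup} gives
\[
\|y_j^{(r)}\|\leq(2r+1)\,C_r\,2^{(j+1)\theta-j},
\]
which is summable in $j$. Given $\varepsilon>0$, we can thus choose first $r$ and then $J$ so that every $x\in E$ lies within $\varepsilon$ of $\sum_{j\leq J}y_j^{(r)}$. These operators range over a bounded subset of a finite-dimensional space, so $E$ is totally bounded.
\end{proof}

\subsection{Centres of triangles}

We shall obtain \eqref{eq:haagerup} by assigning centres to triangles and counting how many centres are compatible with a given side.

\begin{lemma}\label{lem:centres}
Let $\calT\subseteq G^3$ be invariant under left translation, let $\calC$ be a $G$-set whose stabilisers have order at most $A$, and let $c\colon\calT\to\calC$ be equivariant. Suppose that $c(z,v,v')$ takes
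\begin{enumerate}
\item at most $N_1$ values when $(v,v')$ is fixed;
\item at most $N_2$ values when $(z,v)$ is fixed;
\item at most $N_3$ values in each $G$-orbit when $(z,v')$ is fixed.
\end{enumerate}
Then, for all $x\in\bbC[G]$ and all unit vectors $\xi,\eta\in\ell^2(G)$,
\[
\sum_{(e,v,v')\in\calT}|x(v,v')\,\xi(v)\,\eta(v')|\leq(AN_1N_2N_3)^{1/2}\|x\|_2.
\]
\end{lemma}

\begin{proof}
For $y\in\calC$, let $X_y$ be the set of pairs $(v,v')$ with $c(z,v,v')=y$ for some $z$. Let $\xi_y$ be the restriction of $\xi$ to those $v$ with $c(e,v,v')=y$ for some $v'$, and define $\eta_y$ in the same way with the roles of $v$ and $v'$ exchanged. Put $s_y^2:=\sum_{(v,v')\in X_y}|x(v,v')|^2$. By Cauchy--Schwarz, the triples with centre $y$ contribute at most $s_y\|\xi_y\|\|\eta_y\|$.

The number $s_y$ depends only on the orbit $O$ of $y$, and we denote it by $s_O$. Since $(v,vg)\in X_y$ if and only if $(e,g)\in X_{v^{-1}y}$, we have
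\[
s_O^2\leq A\sum_g|x_g|^2\cdot\#\{y\in O\mid(e,g)\in X_y\}.
\]
Hence $\sum_Os_O^2\leq AN_1\|x\|_2^2$ by (1). Conditions (2) and (3) give $\sum_y\|\xi_y\|^2\leq N_2$ and $\sum_{y\in O}\|\eta_y\|^2\leq N_3$. The sum in question is therefore at most
\[
N_3^{1/2}\sum_Os_O\Big(\sum_{y\in O}\|\xi_y\|^2\Big)^{1/2}\leq(AN_1N_2N_3)^{1/2}\|x\|_2.\qedhere
\]
\end{proof}

\subsection{Graphical small cancellation}

This theory originates in \cite{Gro03} and was developed in \cite{Oll06,Gru15}; we follow \cite{GS18}. Let $\Theta$ be a graph whose edges are oriented and labelled by a finite set $S$, in such a way that paths without backtracking have freely reduced labels. It defines the group
\[
G(\Theta):=\langle S\mid\text{labels of simple closed paths in }\Theta\rangle,
\]
whose Cayley graph we denote by $X$. A \emph{piece} is a path in $\Theta$ whose label is also carried by a second path, which is not the image of the first under a label-preserving automorphism of $\Theta$. The \emph{$Gr'(1/6)$-condition} asks that every piece contained in a simple closed path $\Pi$ has length less than $|\Pi|/6$.

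A \emph{diagram} is a finite contractible planar $2$-complex with labelled edges. An \emph{arc} in it is an embedded path whose interior vertices have degree two. For a face $\Pi$, we denote by $e(\Pi)$ and $i(\Pi)$ the numbers of its maximal exterior and interior arcs. We use the following results; see \cite[Lemmas 2.15, 2.4 and 2.14]{GS18}, the last of which is Strebel's curvature formula.

\begin{theorem}\label{thm:sc}
Suppose that $\Theta$ satisfies the $Gr'(1/6)$-condition.
\begin{enumerate}
\item Every label-preserving map from a component of $\Theta$ to $X$ is an isometric embedding, and its image contains all geodesics of $X$ between its vertices.
\item Every closed path in $X$ bounds a diagram in which each face is labelled by a simple closed path in $\Theta$, and each arc shared by two faces corresponds to a piece in both of these closed paths.
\item If such a diagram is a disc with at least two faces, then $\sum_\Pi(6-2e(\Pi)-i(\Pi))\geq6$.
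\end{enumerate}
\end{theorem}

\section{A small cancellation group}

In this section we define the group of Theorem \ref{thm:A} and describe its geometry.

\subsection{The construction}

For $n\geq1$ put
\[
R_n:=3^n,\qquad w_n:=R_n^{3/4},\qquad p_n:=40n^2,
\]
and fix $n_0$ such that $100p_n\leq w_n\leq R_n/100$ for all $n\geq n_0$. When $n$ is understood we drop it from the notation, and we write $h:=2n$. The alphabet is $S:=\{t_0,t_1,t_2,s,s_0,s_1\}$.

Let $n\geq n_0$, and let $T$ be the rooted ternary tree of height $h$. Its edges point away from the root, and the three edges leaving a vertex are labelled $t_0,t_1,t_2$. Index the $R^2$ leaves of $T$ by $\bbZ/R^2$. The graph $\Theta_n$ consists of
\begin{itemize}
\item[-] one copy $T_b$ of $T$ for each $b\in\bbZ/R^2$, and
\item[-] for each unordered pair $b\neq b'$, a path of length $R$, called a \emph{bridge}, joining the leaf $b'-b$ of $T_b$ to the leaf $b-b'$ of $T_{b'}$.
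\end{itemize}
The subgroup $F_n:=R\bbZ/R^2\bbZ$ has order $R$ and acts on $\Theta_n$ by translating the index $b$. As $R$ is odd, it permutes the bridges freely. There are at most $R^3$ orbits of bridges.

To label the bridges, take a de Bruijn word of order $7n$, that is, a word in $\{0,1\}$ in which every word of length $7n$ occurs exactly once. Replace each letter $j$ by $s^ns_j$ and call the result $W_n$. Its length is at least $2^{7n}\geq R^4$, so we can assign disjoint factors of $W_n$ of length $R$ to the orbits of bridges. Orient the bridges $F_n$-invariantly and label each by the word assigned to its orbit. Paths without backtracking then have freely reduced labels. We put
\[
\Theta:=\bigsqcup_{n\geq n_0}\Theta_n\qquad\text{and}\qquad G:=G(\Theta),
\]
and let $\ell$ be the word length for $S\cup S^{-1}$.

\begin{lemma}\label{lem:pieces}
A piece in $\Theta_n$ without backtracking has length at most $p_n$, and $F_n$ is the full group of label-preserving automorphisms of $\Theta_n$.
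\end{lemma}

\begin{proof}
Put $k:=(7n+1)(n+1)$. A factor of $W_n$ of length $k$ contains $7n+1$ letters from $\{s_0,s_1\}$, separated by blocks $s^n$. It therefore occurs only once in $W_n$, and in no other $W_{n'}$. So the label of $k$ consecutive edges of a bridge determines these edges up to the action of $F_n$.

A path without backtracking of length greater than $p_n\geq2k+2h$ contains $k$ consecutive edges of a bridge. Indeed, either it contains a whole bridge, or it consists of at most two parts of bridges and one path in a tree. Both claims follow, since a path with a given label, and likewise a label-preserving automorphism of $\Theta_n$, is determined by the position of one vertex.
\end{proof}

A simple closed path in $\Theta_n$ uses at least three bridges, so $\Theta$ satisfies the $Gr'(1/6)$-condition. We call the image of a label-preserving map $\Theta_n\to X$ a \emph{relator of scale $n$}, and denote the set of these by $\calR_n$. By Theorem \ref{thm:sc}, relators are isometrically embedded and a geodesic meets a relator in a path. Distances in $\Theta_n$ are at most $2R+4h\leq3R$. Lemma \ref{lem:pieces} has the following consequences.
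\begin{itemize}
\item[(R1)] $G$ acts transitively on $\calR_n$, with stabilisers of order $R_n$.
\item[(R2)] A geodesic contained in two distinct relators, of scales $n$ and $n'$, has length at most $\min\{p_n,p_{n'}\}$.
\item[(R3)] If $t\geq2p_n$, then a geodesic of length $a$ has a subpath of length at least $t$ in common with at most $1+2a/t$ relators of scale $n$.
\end{itemize}
For (R3), note that by (R2) the starting points of such subpaths are at least $t/2$ apart.

\begin{definition}
Let $\Pi$ be a simple cycle in a relator of scale $n$, and let $0\leq\varepsilon\leq R_n/4$. We say that $\Pi$ is \emph{$\varepsilon$-attached} to a geodesic $\alpha$ if the two have a common subpath of length at least $|\Pi|/2-\varepsilon$. We say \emph{attached} for $R_n/4$-attached.
\end{definition}

\begin{lemma}\label{lem:attached}
A cycle of scale $n$ attached to $\alpha$ has length less than $5R_n$ and contains a subpath of $\alpha$ of length at least $R_n$. Each relator contains at most seven cycles attached to $\alpha$.
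\end{lemma}

\begin{proof}
A geodesic in $\Theta_n$ has edges in at most three bridges, since two consecutive whole bridges can be replaced by a single one. If it has edges in at most one bridge, its length is at most $R+4h$. If it has edges in exactly two, its endpoints are within $2h$ of a cycle of length at most $3R+6h$, so its length is at most $3R/2+7h$.

Let $\Pi$ be attached to $\alpha$ along $\sigma$. Then $|\Pi|\leq2(2R+4h)+R/2<5R$, so $\Pi$ uses three or four bridges. In the first case $|\sigma|\geq5R/4$, so $\sigma$ has edges in two of them. In the second case $|\sigma|\geq7R/4$, so $\sigma$ has edges in three of them. Either way, every tree visited by $\Pi$ is at an end of a bridge in which $\alpha$ has an edge. The relator has at most four such trees, and the complete graph on four vertices has seven cycles.
\end{proof}

\subsection{Geodesic triangles}

Let $\alpha$, $\beta$ and $\gamma$ be geodesics from $z$ to $v$, from $z$ to $v'$ and from $v$ to $v'$, respectively. Let $\Delta$ be a diagram for $\alpha\gamma\beta^{-1}$ as in Theorem \ref{thm:sc}. It maps to $X$, and the boundary of each face $\Pi$ maps bijectively onto a simple cycle in a relator. We denote this cycle by $\Pi$ as well, and call the scale of the relator the scale of $\Pi$. An edge of $\Delta$ which lies on no face is traversed by two different sides.

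We use planarity in the following form. Given two exterior edges of a face $\Pi$, a curve through $\Pi$ joining their midpoints cuts $\Delta$, and its boundary path, into two parts. Every other face lies in one of the parts and has its exterior edges in the corresponding portion of the boundary path. If a part contains no other face, then its portion of the boundary path consists of edges of $\Pi$ and of edges which this portion traverses twice.

\begin{lemma}\label{lem:faces}
Let $\Pi$ be a face of $\Delta$ of scale $n$.
\begin{enumerate}
\item The interior edges of $\Pi$ form at most nine pieces, and $\Pi$ has edges on at least two sides.
\item The edges of $\Pi$ on each of the three sides form a possibly empty path. We denote these paths by $\Pi_\alpha$, $\Pi_\beta$ and $\Pi_\gamma$.
\item If one of these paths has length at most $\varepsilon\leq R_n/8$, then the other two have length at least $|\Pi|/2-\varepsilon-9p_n$. In particular, $\Pi$ is $(\varepsilon+9p_n)$-attached to the other two sides.
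\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta'$ be the maximal disc in $\Delta$ containing $\Pi$, and assume that it has at least two faces, since otherwise $\Pi$ has no interior edges. Its boundary is a concatenation of at most three geodesics, because each excursion of the boundary path away from $\Delta'$ is closed and so passes through a corner.

Consider the terms $6-2e-i$ in Theorem \ref{thm:sc}(3) for $\Delta'$. A face with $e=0$ has $i\geq6$, and a face with $e\geq2$ has $i\geq2$. A positive term therefore has $e=1$ and $1\leq i\leq3$, and is at most $3$. The exterior arc of such a face is longer than half its boundary, so it is not geodesic, and hence contains one of the at most three break points of $\partial\Delta'$ in its interior. Thus the positive terms add up to at most $9$. Every term is then at least $-3$, which gives $i(\Pi)\leq9$.

Any two vertices of $\Pi$ are at distance at most $|\Pi|/2$, so $\Pi$ has at most $|\Pi|/2$ edges on a given side. As $9p_n<|\Pi|/2$, this proves (1).

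Now cut $\Delta$ at two edges of $\Pi$ on the same side. The part between them along that side contains no other face, by (1), and a geodesic traverses no edge twice. This proves (2). Finally, (3) holds because each of the three paths has length at most $|\Pi|/2$, while their lengths add up to at least $|\Pi|-9p_n$.
\end{proof}

\subsection{Distance functions on a relator}

Let $u\in G$ and let $\Lambda$ be a relator. We call a vertex $q\in\Lambda$ an \emph{entry point} for $u$ if some geodesic from $u$ to $q$ meets $\Lambda$ only in $q$. For $y\in\Lambda$ we clearly have
\begin{equation}\label{eq:entry}
d(u,y)=\min\{d(u,q)+d(q,y)\mid q\text{ an entry point for }u\}.
\end{equation}

\begin{lemma}\label{lem:entry}
A relator $\Lambda$ has at most eight entry points for $u$, and each of them is at distance at most $2d(u,\Lambda)$ from $u$.
\end{lemma}

\begin{proof}
Let $q\neq q'$ be entry points, reached by geodesics $\alpha$ and $\beta$ as in the definition. Let $\gamma\subseteq\Lambda$ be a geodesic from $q$ to $q'$, and consider a diagram for this triangle. Each face $\Pi$ has an edge on $\alpha$ or $\beta$, so its relator differs from $\Lambda$. If $n$ is the scale of $\Pi$, then $|\Pi_\gamma|\leq p_n$ by (R2), and Lemma \ref{lem:faces} gives
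\[
|\Pi_\alpha|,\ |\Pi_\beta|\geq|\Pi|/2-10p_n\geq R_n.
\]

No edge of $\gamma$ lies on $\alpha$ or $\beta$, so there is a face $\Pi$ with an edge on $\gamma$. Cut at the last edge of $\Pi_\alpha$ and the first edge of $\Pi_\gamma$. The part containing the corner $q$ has no other face, because every face has an edge on $\beta$. It has no edge traversed twice either. Hence $\Pi_\alpha$ ends and $\Pi_\gamma$ begins at $q$. The same argument applies at $q'$. So $\Pi$ contains $\gamma$, together with terminal segments of $\alpha$ and $\beta$ of length at least $R_n$.

In particular, $d(q,q')\leq p_n\leq d(u,q')$. Taking $q'$ to be a point of $\Lambda$ closest to $u$ proves the second claim.

For the first claim, fix $q$ and $\alpha$ and let $q'$ vary. By (R2) there is at most one relator which contains a terminal segment of $\alpha$ of length $R_n$, with $n$ its own scale. Lemma \ref{lem:attached} therefore leaves at most seven possibilities for $\Pi$. Each of them determines $q'$, as the other end of the maximal subpath of $\Pi$ inside $\Lambda$ starting at $q$.
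\end{proof}

Denote by $B(\Lambda)$ the set of roots of the $R^2$ trees in a relator $\Lambda\in\calR_n$. The next lemma says that $\ell$ is almost constant on this set.

\begin{lemma}\label{lem:variance}
For each $\Lambda\in\calR_n$ there is a real number $f(\Lambda)$ such that
\[
\frac1{R^2}\sum_{v\in B(\Lambda)}|\ell(v)-f(\Lambda)|^2\leq160.
\]
In particular, $|\ell(v)-f(\Lambda)|\leq13R$ for all $v\in B(\Lambda)$.
\end{lemma}

\begin{proof}
Let $y$ be a vertex of depth $k$ in a tree $T_{b_0}$, and let $b\neq b_0$. The shortest route from $y$ to the root of $T_b$ uses the bridge between the two trees. Its length is $k+2h+R-2j$, where $j$ is the depth of the last common ancestor of $y$ and the leaf $b-b_0$. A given value of $j$ occurs for a proportion at most $3^{-j}$ of the leaves. For $b=b_0$ the distance is $k$. Hence the mean square deviation of $d(y,\cdot)$ from $k+2h+R$ on $B(\Lambda)$ is at most
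\[
\sum_{j\geq1}4j^23^{-j}+\frac{(R+2h)^2}{R^2}\leq10.
\]

Now apply \eqref{eq:entry} with $u=e$. A geodesic from an interior vertex of a bridge to a root passes through one of the two ends of the bridge. By Lemma \ref{lem:entry}, the restriction of $\ell$ to $B(\Lambda)$ is therefore a minimum of at most $16$ functions $f_i$, each of which is a constant plus $d(y_i,\cdot)$ for a vertex $y_i$ in a tree. Each $f_i$ has mean square deviation at most $10$ from a constant $a_i$, and $|\min_if_i-\min_ia_i|^2\leq\sum_i|f_i-a_i|^2$. We may thus take $f(\Lambda):=\min_ia_i$.
\end{proof}

\section{The group as a compact quantum metric space}

We now prove the first half of Theorem \ref{thm:A}.

\begin{theorem}\label{thm:G-is-CQMS}
The group $G$ satisfies \eqref{eq:haagerup} with $\theta=9/10$. Consequently, $(\bbC[G],L_\ell)$ is a CQMS.
\end{theorem}

Fix $r$, $m$, $m'$ and $\rho$ with $|m-m'|\leq r$ and $\rho\geq2$. Throughout this section, $C$ and the constants implicit in $O(\cdot)$ depend only on $r$, and may change from line to line. Call a scale $n$ \emph{small} if $R_n\leq100\rho$ and \emph{large} otherwise. There are at most $C\log\rho$ small scales, and they satisfy
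\[
w_n\leq w_*:=(100\rho)^{3/4}\qquad\text{and}\qquad p_n\leq p_*:=40(\log_3(100\rho))^2.
\]
The \emph{hull} $H(\alpha)$ of a geodesic $\alpha$ consists of the vertices of $\alpha$, together with the vertices of all cycles of small scale $n$ which are $2w_n$-attached to $\alpha$.

\begin{lemma}\label{lem:hull}
Let $\alpha$ be a geodesic from $z$ to $v$.
\begin{enumerate}
\item Every $y\in H(\alpha)$ satisfies $d(z,y)+d(y,v)\leq|\alpha|+\min\{4w_*,|\alpha|\}$.
\item For an interval $I$ of length $|I|$, at most $C(|I|+w_*)\log\rho$ vertices $y\in H(\alpha)$ satisfy $d(y,v)\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be a cycle of small scale $n$ which is $2w_n$-attached to $\alpha$ along $\sigma$. Replacing $\sigma$ by the rest of $\Pi$ gives a path $\alpha'$ from $z$ to $v$ of length at most $|\alpha|+4w_n$. Since $4w_n\leq R_n\leq|\alpha|$, this proves (1).

Put $a:=|I|+w_*$. A vertex $y$ lying $t$ steps before the end of $\alpha'$ satisfies $t-4w_*\leq d(y,v)\leq t$. So $\Pi$ contributes at most $C\min\{R_n,a\}$ vertices outside $\alpha$ to the count in (2). If it contributes any, then $\sigma$ lies in a segment of $\alpha$ of length $|I|+10R_n$ which depends only on $I$ and $n$. By (R3) and Lemma \ref{lem:attached}, there are at most $C(1+a/R_n)$ such cycles of scale $n$. Each small scale therefore contributes at most $Ca$ vertices, as does $\alpha$ itself.
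\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G-is-CQMS}]
Let $\calT$ be the set of triples $(z,v,v')$ with
\[
d(z,v)=m,\qquad d(z,v')=m',\qquad d(v,v')\leq\rho.
\]
If $x$ is supported in the ball of radius $\rho$, then $\|P_mxP_{m'}\|$ is at most the supremum over $\xi$ and $\eta$ of the sum in Lemma \ref{lem:centres}. We partition $\calT$ into invariant classes and apply that lemma to each of them.

Choose a geodesic for each ordered pair of vertices, equivariantly under left translation. A triple in $\calT$ then has sides $\alpha$, $\beta$ and $\gamma$, which depend only on $(z,v)$, $(z,v')$ and $(v,v')$, respectively. Choose a diagram $\Delta$ for each triple. This choice, and all later ones, can be made equivariantly, by making them for $z=e$ and translating. We call a face \emph{central} if its scale $n$ is small and $|\Pi_\alpha|,|\Pi_\beta|,|\Pi_\gamma|\geq w_n$.

\medskip
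\emph{Case 1: there is a central face.}
Choose one, and sort the triples into classes according to its scale $n$. Let $\Lambda$ be the relator of the chosen face. As centre we take
\[
(\Lambda,j)\in\calR_n\times\bbN_0,\qquad j:=\lfloor d(\Lambda,v')/R\rfloor,
\]
where $G$ acts trivially on $\bbN_0$. By (R1) we may take $A=R$.

The relator $\Lambda$ has diameter at most $3R$ and meets all three sides. Every $y\in\Lambda$ therefore satisfies
\begin{gather*}
d(z,y)+d(y,v)=m+O(R),\qquad d(z,y)+d(y,v')=m'+O(R),\\
d(v,y)+d(y,v')=d(v,v')+O(R).
\end{gather*}
Hence $d(y,v)$ and $d(y,v')$ both equal $d(v,v')/2+O(R)$. We now use (R3) with $t=w_n$.
\begin{itemize}
\item[-] Given $(v,v')$, the path $\Lambda\cap\gamma$ lies within $CR$ of the midpoint of $\gamma$, and $\Lambda$ determines $j$. So $N_1\leq CR^{1/4}$.
\item[-] Given $(z,v)$, the path $\Lambda\cap\alpha$ lies within $C\rho$ of $v$. Moreover, $\Lambda$ leaves at most $C$ values for $j$, since $d(\Lambda,v')=m'-d(z,\Lambda)+O(R)$. So $N_2\leq C\rho R^{-3/4}$.
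\item[-] Given $(z,v')$ and $j$, the path $\Lambda\cap\beta$ lies in a known segment of length $CR$. So $N_3\leq CR^{1/4}$.
\end{itemize}
For the class of scale $n$ this gives
\begin{equation}\label{eq:case1}
AN_1N_2N_3\leq C\rho R_n^{3/4}.
\end{equation}

\medskip
From now on, assume that there is no central face. Let $U\subseteq\Delta$ be the union of $\gamma$ and those closed faces, of small scale $n$, for which $|\Pi_\alpha|<w_n$ or $|\Pi_\beta|<w_n$. Lemma \ref{lem:faces}(3) shows the following.
\begin{itemize}
\item[-] Each face in $U$ is $2w_n$-attached to $\gamma$ and to one further side. So the vertices of $U$ map into $H(\gamma)$.
\item[-] Each other face of small scale $n$ has $|\Pi_\gamma|<w_n$, and is $2w_n$-attached to $\alpha$ and $\beta$.
\item[-] Each face of large scale $n$ has $|\Pi_\gamma|\leq\rho<R_n/100$, and is attached to $\alpha$ and $\beta$.
\end{itemize}
In particular, every face of scale $n$ has at least $R_n$ edges on each of two sides.

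Let $c$ be the first vertex of $\beta$ which lies in $U$. By Lemma \ref{lem:hull}(1),
\begin{equation}\label{eq:close}
d(c,v)\leq2\rho\qquad\text{and}\qquad d(c,v')\leq2\rho.
\end{equation}
If $c$ is not the initial vertex of $\beta$, then the edge of $\beta$ preceding $c$ is not in $U$. It therefore lies on $\alpha$ or on a face outside $U$. This leaves two cases.

\medskip
\emph{Case 2: $c$ is the initial vertex of $\beta$, or the preceding edge lies on $\alpha$ or on a face of small scale.}
Then $c\in H(\alpha)\cap\beta\cap H(\gamma)$. As centre we take $(c,j)\in G\times\bbN_0$ with $j:=d(c,v')$, so that $A=1$. We have $d(z,c)=m'-j$, and Lemma \ref{lem:hull}(1), applied to $\alpha$ and to $\gamma$, gives
\[
|d(c,v)-j|\leq r+4w_*\qquad\text{and}\qquad 0\leq d(c,v)+j-d(v,v')\leq4w_*.
\]
Given $(v,v')$, the number $j=d(c,v')$ thus lies in an interval of length $Cw_*$, and Lemma \ref{lem:hull}(2) yields $N_1\leq Cw_*\log\rho$. Given $(z,v)$, the same lemma and \eqref{eq:close} leave at most $C\rho\log\rho$ choices for $c$, and $c$ determines $j=m'-d(z,c)$. Given $(z,v')$ and $j$, the vertex $c\in\beta$ is determined. Hence
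\begin{equation}\label{eq:case2}
AN_1N_2N_3\leq C\rho^{7/4}\log^2\rho.
\end{equation}

\medskip
\emph{Case 3: the preceding edge lies on a face $\Pi$ of large scale $n$.}
The vertex $c$ is then the terminal vertex of $\Pi_\beta$. Otherwise it would have degree two in $\Delta$, would lie on no other face and not on $\gamma$, and so would not belong to $U$. Write
\[
\partial\Pi=\Pi_\alpha\,\iota\,\Pi_\beta^{-1}\,\iota_0,
\]
where $\iota$ runs from the terminal vertex of $\Pi_\alpha$ to $c$. By planarity, $\iota$ contains $\Pi_\gamma$, and $\iota_0$ consists of interior edges.

Let $\Pi'$ be a face, of scale $n'$, which shares an edge with $\iota$. It has at least $R_{n'}$ edges on $\gamma$ or on $\beta$, and its edges on $\beta$ come after $c$. By \eqref{eq:close} we get $R_{n'}\leq2\rho$, so $n'$ is small. Thus $\iota$ consists of $\Pi_\gamma$ and at most nine pieces of length at most $p_*$. It follows that every vertex of $\iota$ is within $9p_*$ steps along $\Pi$ of a vertex in $H(\gamma)$: a vertex of $\Pi_\gamma$ if this path is non-empty, and $c$ otherwise.

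Choose a vertex $o=o(z,\Pi)$ of the cycle $\Pi$ at maximal distance from $z$, depending only on $z$ and the cycle. The function $d(z,\cdot)$ increases strictly along $\Pi_\alpha$ and $\Pi_\beta$, and $|\iota_0|\leq9p_n<|\Pi_\alpha|$. Therefore $o$ lies on $\iota$. As centre we take a vertex $c^*\in\Pi\cap H(\gamma)$ within $9p_*$ steps of $o$ along $\Pi$. Then $A=1$, and $N_1\leq\#H(\gamma)\leq C\rho\log\rho$ by Lemma \ref{lem:hull}.

We claim that $(z,v)$ determines the relator $\Lambda$ containing $\Pi$. The vertex at which $\alpha$ leaves $\Lambda$ is an entry point for $v$, so it is within $4\rho$ of $v$, by \eqref{eq:close} and Lemma \ref{lem:entry}. Hence $\Lambda$ contains the part of $\alpha$ at distance between $4\rho$ and $R_n$ from $v$. Two such relators, of large scales $n\leq n'$, would share a geodesic of length at least $R_n/2$, so they coincide by (R2). This proves the claim.

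By Lemma \ref{lem:attached} there are now at most seven choices for $\Pi$. Each of them determines $o$ and leaves at most $18p_*+1$ choices for $c^*$. The same argument applies to $(z,v')$, so $N_2,N_3\leq Cp_*$, and
\begin{equation}\label{eq:case3}
AN_1N_2N_3\leq C\rho\log^5\rho.
\end{equation}

\medskip
Combining Lemma \ref{lem:centres} with \eqref{eq:case1}, \eqref{eq:case2} and \eqref{eq:case3}, we arrive at
\[
\|P_mxP_{m'}\|\leq C\Big(\sum_{n\text{ small}}\rho^{1/2}R_n^{3/8}+\rho^{7/8}\log\rho+\rho^{1/2}\log^{5/2}\rho\Big)\|x\|_2\leq C\rho^{9/10}\|x\|_2.
\]
The second assertion of the theorem now follows from Proposition \ref{prop:criterion}.
\end{proof}

\section{Cartesian products}

\subsection{The square of the group}

Let $\Phi\colon\bbR^2\to\bbR$ satisfy $|\Phi(a)-\Phi(b)|\leq|a_1-b_1|+|a_2-b_2|$, and denote by $D_\Phi$ the operator on $\ell^2(G\times G)$ of multiplication by $\Phi(\ell(v_1),\ell(v_2))$. The sum and the maximum are both admissible choices of $\Phi$. They give the word lengths for the generating sets $(S_1\times\{e\})\cup(\{e\}\times S_1)$ and $S_1\times S_1$, where $S_1:=S\cup S^{-1}\cup\{e\}$.

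\begin{theorem}\label{thm:square}
For each $n\geq n_0$ there is an element $x_n\in\bbC[G\times G]$ such that
\[
\|x_n\|\geq1,\qquad\|x_n\|_2\leq2/R_n\qquad\text{and}\qquad\|[D_\Phi,x_n]\|\leq1000
\]
for every $\Phi$ as above. Consequently, neither the sum nor the maximum of the word lengths makes $\bbC[G\times G]$ a CQMS.
\end{theorem}

\begin{proof}
A relator $\Lambda\in\calR_n$ is identified with $\Theta_n$ uniquely up to $F_n$. Each root in $B(\Lambda)$ therefore has a well-defined \emph{class}, namely its $F_n$-orbit. There are $R$ classes, each consisting of $R$ roots. For each $v\in G$ and each class, exactly one relator of scale $n$ has $v$ as a root of that class.

Define a matrix $V$, with rows indexed by $G\times G$ and columns by $\calR_n\times\calR_n$, by
\[
V\big((v_1,v_2),(\Lambda_1,\Lambda_2)\big):=
\begin{cases}
R^{-3/2}&\text{if $v_1\in B(\Lambda_1)$ and $v_2\in B(\Lambda_2)$ have the same class,}\\
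0&\text{otherwise.}
\end{cases}
\]
Each column has $R^3$ non-zero entries, and is thus a unit vector. Each row has $R$ non-zero entries, one for each class, and thus has norm $1/R$. The matrix $x_n:=VV^*$ is translation invariant and vanishes far from the diagonal. So it belongs to $\bbC[G\times G]$, and $\tau(x_n)=R^{-2}$.

We first show that every matrix $Y$ supported in the support of $V$ satisfies
\begin{equation}\label{eq:row-column}
\|Y\|\leq\sqrt2\,\operatorname{col}(Y)+8\operatorname{row}(Y),
\end{equation}
where $\operatorname{col}(Y)$ and $\operatorname{row}(Y)$ are the suprema of the $\ell^2$-norms of its columns and rows.

Fix a geodesic from $e$ to each $v\in G$. Call a pair $(v,\Lambda)$ with $v\in B(\Lambda)$ \emph{far} if $\Lambda$ contains the last $R/3$ edges of this geodesic, and \emph{near} otherwise. By (R2), each $v$ belongs to at most one far pair. If $(v,\Lambda)$ is near, then $v$ is within $R/3$ of an entry point of $\Lambda$ for $e$. Distinct roots are more than $R$ apart, so by Lemma \ref{lem:entry} each $\Lambda$ belongs to at most eight near pairs.

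Write $Y=Y'+Y''$, where $Y''$ collects the entries for which both $(v_1,\Lambda_1)$ and $(v_2,\Lambda_2)$ are near. Each column of $Y''$ has at most $64$ non-zero entries. Each row of $Y'$ has at most two, because a far pair in one coordinate determines the class, and hence the relator in the other coordinate. By Cauchy--Schwarz, a matrix with at most $k$ non-zero entries in each row has norm at most $\sqrt k$ times its largest column norm. Applying this to $Y'$ and to the adjoint of $Y''$ proves \eqref{eq:row-column}.

For $Y=V$ we obtain $\|V\|\leq2$. Hence $1\leq\|x_n\|\leq4$, and
\[
\|x_n\|_2^2\leq\|x_n\|\,\tau(x_n)\leq4R^{-2}.
\]

Next, let $M$ be the real diagonal matrix on $\calR_n\times\calR_n$ with entries $\Phi(f(\Lambda_1),f(\Lambda_2))$, where $f$ is as in Lemma \ref{lem:variance}. Put $Y:=D_\Phi V-VM$. This matrix is supported in the support of $V$, where its entries are bounded in modulus by
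\[
R^{-3/2}\big(|\ell(v_1)-f(\Lambda_1)|+|\ell(v_2)-f(\Lambda_2)|\big).
\]
As $(v_1,v_2)$ runs through the support of a column, each $v_i$ is uniformly distributed on $B(\Lambda_i)$. Lemma \ref{lem:variance} therefore gives
\[
\operatorname{col}(Y)\leq2\sqrt{160}\leq26\qquad\text{and}\qquad\operatorname{row}(Y)\leq R^{1/2}\cdot R^{-3/2}\cdot26R=26,
\]
so $\|Y\|\leq250$ by \eqref{eq:row-column}. Finally, the terms involving $M$ cancel in the identity
\[
[D_\Phi,x_n]=YV^*-VY^*,
\]
and we conclude that $\|[D_\Phi,x_n]\|\leq1000$. The last assertion follows from Lemma \ref{lem:negative}.
\end{proof}

Together with Theorem \ref{thm:G-is-CQMS}, this proves Theorem \ref{thm:A}.

\begin{remark}
Taking $\Phi$ to be a coordinate projection shows that $[D_\ell\otimes1,x_n]$ and $[1\otimes D_\ell,x_n]$ are both uniformly bounded. The argument of Lemma \ref{lem:negative} therefore rules out every seminorm dominated by the sum of the norms of these two commutators. This includes the seminorm of the external product of spectral triples studied in \cite{Kaa24}.
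\end{remark}

\subsection{Factors of subexponential growth}

In this last part, $G$ and $K$ are arbitrary finitely generated groups with word lengths $\ell_G$ and $\ell_K$. We write
\[
D_1:=D_{\ell_G}\otimes1,\qquad D_2:=1\otimes D_{\ell_K}\qquad\text{and}\qquad D:=D_1+D_2.
\]
We need the following combination of \cite[Theorems 3.1 and 4.2]{AK26}. Suppose that $\ell_G$ and $\ell_K$ both yield a CQMS and that $K$ is amenable. If $\|[D_1,x]\|$ and $\|[D_2,x]\|$ are bounded by a constant multiple of $\|[D,x]\|$ on $\bbC[G\times K]$, then the sum of the two lengths yields a CQMS.

For $k,t\in K$, put $c_k(t):=\ell_K(kt)-\ell_K(t)$, and note that $|c_k(t)|\leq\ell_K(k)$.

\begin{lemma}\label{lem:cancellation}
If $K$ has subexponential growth, or is amenable with finite abelianisation, then there are probability measures $\nu_j$ on $K$ such that $\sum_t\nu_j(t)c_k(t)\to0$ for every $k\in K$.
\end{lemma}

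\begin{proof}
In the first case, $e^{-\ell_K/j}$ is summable for each $j\geq1$, and we let $\nu_j$ be proportional to it. The substitution $t\mapsto kt$ shows that $\sum_t\nu_j(t)e^{-c_k(t)/j}=1$. Since $|e^{-y}-1+y|\leq y^2$ for $|y|\leq1$, it follows that
\[
\Big|\sum_t\nu_j(t)c_k(t)\Big|\leq\frac{\ell_K(k)^2}{j}\qquad\text{for }j\geq\ell_K(k).
\]

In the second case, let the $\nu_j$ be the uniform measures on a left F{\o}lner sequence. After passing to a subsequence, the averages of $c_k$ converge to a number $\phi(k)$ for every $k$. The identity $c_{kk'}(t)=c_k(k't)+c_{k'}(t)$ shows that $\phi\colon K\to\bbR$ is a homomorphism, so $\phi=0$.
\end{proof}

\begin{theorem}\label{thm:subexp}
Suppose that $\ell_G$ and $\ell_K$ both yield a CQMS, and that $K$ has subexponential growth or is amenable with finite abelianisation. Then $\ell_G(g)+\ell_K(k)$ yields a CQMS on $G\times K$.
\end{theorem}

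\begin{proof}
Let $x\in\bbC[G\times K]$ and $t\in K$. Left translation by $(e,t)$ commutes with $x$. Conjugating $[D,x]$ by it gives an operator of the same norm, with matrix entries
\[
x\big((g,k),(g',k')\big)\cdot\big(\ell_G(g)-\ell_G(g')+c_{k^{-1}}(t)-c_{k'^{-1}}(t)\big).
\]
Average over $t$ with respect to the measures $\nu_j$ of Lemma \ref{lem:cancellation}. The resulting operators have norm at most $\|[D,x]\|$ and converge entrywise to $[D_1,x]$. Hence $\|[D_1,x]\|\leq\|[D,x]\|$, and consequently $\|[D_2,x]\|\leq2\|[D,x]\|$. Since $K$ is amenable in both cases, the result of \cite{AK26} quoted above applies.
\end{proof}

Combining this with \cite{OR05} and \cite{CR17} gives the following.

\begin{corollary}
If $H$ is hyperbolic and $K$ has polynomial growth, then the sum of any word length on $H$ and any word length on $K$ makes $\bbC[H\times K]$ a CQMS.
\end{corollary}

\end{document}
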